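\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\Xn}{X_{\mathfrak n}}
\newcommand{\En}{E_{\mathfrak n}}
\newcommand{\MK}[1]{\overline{M}^{\mathrm K}_{#1}}
\newcommand{\SK}[1]{\overline{\mathcal M}^{\mathrm K}_{#1}}
\newcommand{\MG}{\overline{M}^{\mathrm{GIT}}_{(2,2)}}
\newcommand{\Mn}{\overline{M}^{\mathrm{GIT}}_{\mathfrak n}}
\newcommand{\MF}{\overline{M_{2.18}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
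\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The K-moduli space of Fano family 2.18 via discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeVleming, Ji, Kennedy-Hunt and Quek determined the K-moduli spaces of the pairs $(\PP^1\times\PP^2,cR)$, where $R$ is a $(2,2)$-surface and $c\le\frac12$, and with them the K-moduli space of the Fano threefolds in family 2.18. We give a short proof of their theorem. The equation of $R$ is quadratic along the fibers over $\PP^2$, and differentiating it bounds the $\beta$-invariant of every valuation in terms of the discriminant quartic. After the wall, the same estimate applied twice reduces K-stability to the multiplicities of a binary sextic. No Zariski decompositions and no classification of the singularities of $R$ are needed, and the irrational wall comes from a single integral.
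\end{abstract}

\maketitle

\section{Introduction}

K-polystable Fano varieties of fixed dimension and volume are parametrized by a projective moduli space \cite{LXZ22,Xu25}, but identifying the members of a given component usually takes a great deal of computation. This paper concerns the component containing Mori--Mukai family 2.18, whose members are the double covers of $\PP^1\times\PP^2$ branched along a smooth $(2,2)$-surface $R$. Cheltsov, Fujita, Kishimoto and Park proved that these threefolds are K-stable \cite{CFKP23}. DeVleming, Ji, Kennedy-Hunt and Quek \cite{DJKQ24} then found their K-polystable limits by varying the coefficient $c$ in the pairs $(\PP^1\times\PP^2,cR)$.

Since $R$ is not proportional to the anticanonical class, one cannot interpolate in $c$, and the proof in \cite{DJKQ24} estimates local $\delta$-invariants separately for each type of point on each type of surface. We replace these estimates by an inequality that holds for all valuations at once.

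\subsection{Main results}
Let $\MK{c}$ be the irreducible component of the K-moduli space of pairs that contains $(\PP^1\times\PP^2,cR)$ for smooth $R$, and let $\MF$ be the irreducible component of the K-moduli space of Fano threefolds that contains family 2.18. Both carry the reduced structure. Put $\MG=|\cO(2,2)|^{ss}/\!\!/\SL_2\times\SL_3$ and
\[
R_3=\bigl((t_1x_0-t_0x_1)^2+t_0t_1y^2=0\bigr)\subset\PP^1_{[t_0:t_1]}\times\PP^2_{[x_0:x_1:y]}.
\]

\begin{maintheorem}[{\cite[Theorem 1]{DJKQ24}}]\label{thm:main}
Let $c_1\approx0.472$ be the smallest root of $10c^3-34c^2+35c-10$, and let $c\in(0,\frac12]\cap\QQ$.
\begin{enumerate}
\item $\MK{c}\cong\MG$ if and only if $c<c_1$.
\item $\MK{c}\cong\MK{1/2}$ if and only if $c>c_1$. Taking double covers gives a bijective morphism $\MK{1/2}\to\MF$.
\item There is a wall-crossing morphism $\MK{c_1+\epsilon}\to\MK{c_1-\epsilon}$. It is an isomorphism over the complement of $[R_3]$ and contracts a divisor $\En$ to $[R_3]$. This divisor is isomorphic to the GIT moduli space $\Mn$ of pointed nodal plane quartics.
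\end{enumerate}
\end{maintheorem}

The space $\Mn$ is given in Definition~\ref{def:nodal}. The group there includes the exchange of the two branches of the node, which is omitted in \cite{DJKQ24}; see Remark~\ref{rem:swap}.

We deduce Theorem~\ref{thm:main} from two statements about individual pairs, which also appear in \cite{DJKQ24}.

\begin{maintheorem}\label{thm:product}
Let $c\in(0,\frac12]\cap\QQ$.
\begin{enumerate}
\item A $(2,2)$-surface $R$ that is not equivalent to $R_3$ is GIT polystable if and only if the pair $(\PP^1\times\PP^2,cR)$ is K-polystable.
\item $R_3$ is GIT polystable. The pair $(\PP^1\times\PP^2,cR_3)$ is K-polystable for $c<c_1$ and K-unstable for $c>c_1$.
\end{enumerate}
\end{maintheorem}

After the wall, $\PP^1\times\PP^2$ can degenerate to a nodal threefold $\Xn$. Each pointed nodal quartic $q$ defines a surface $R_q\subset\Xn$ (Section~\ref{sec:Xn}).

\begin{maintheorem}\label{thm:nodal}
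Let $c\in(c_1,\frac12]\cap\QQ$. If the pointed nodal quartic $q$ is GIT semistable, polystable or stable, then $(\Xn,cR_q)$ is K-semistable, K-polystable or K-stable, respectively.
\end{maintheorem}

\subsection{The discriminant inequality}
Let $\Delta\subset\PP^2$ be the branch quartic of $R\to\PP^2$. For every divisorial valuation $v$ on $\PP^1\times\PP^2$, with restriction $v_0$ to $\PP^2$, we prove that
\[
\beta_{\PP^1\times\PP^2,\,cR}(v)\ \ge\ \beta_{\PP^2,\,\frac c2\Delta}(v_0).
\]
The pair on the right is proportional and well understood, so this handles every $R$ whose discriminant is GIT semistable. The remaining GIT polystable surfaces are $R_3$ and surfaces whose discriminant is a cubic with an inflectional tangent. One refinement of the inequality handles both. On $\Xn$ we take the discriminant twice and arrive at $\PP^1$.

\subsection{Relation to previous results}
The threefold $\Xn$, the valuation that destabilizes $R_3$, and the GIT of nodal quartics were found in \cite{DJKQ24}; the last is credited there to Yuchen Liu. That paper also observes that GIT semistability of $\Delta$ implies that of $R$. In Section~\ref{sec:proofs} we follow two of its ideas: a connectedness argument that excludes further K-polystable limits, and the recovery of a pair from the extremal contractions of its double cover. We assume no result of \cite{DJKQ24} or \cite{CFKP23}, and we do not reprove the lists of singularities in \cite{DJKQ24}. We also do not need the general theory of non-proportional wall crossing, developed later by Liu and Zhou \cite{LZ24}.

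The closest precedent for the discriminant inequality is Zhuang's product theorem \cite{Zhu20}, which treats boundaries pulled back from the factors. Our use of bases adapted to two filtrations comes from that paper and from Abban--Zhuang \cite{AZ22}, and the bound by the barycenter of a polytope is a variant of the toric computation of Blum--Jonsson \cite{BJ20}. Measuring a differential form by its logarithmic order is standard in non-Archimedean geometry; see \cite{Tem16}. For other reductions of K-stability to the base of a conic bundle, see \cite{CDFKM23,Mal24}.

\subsection*{Outline}
Section~\ref{sec:prelim} lists the results we quote and proves the basic estimate on derivatives. Section~\ref{sec:GIT} finds the GIT polystable surfaces with unstable discriminant. Sections~\ref{sec:product} and~\ref{sec:Xn} prove Theorems~\ref{thm:product} and~\ref{thm:nodal}, and Section~\ref{sec:proofs} proves Theorem~\ref{thm:main}.

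\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\CC$, with $c\in(0,\frac12]\cap\QQ$ and $X=\PP^1\times\PP^2$. On the chart $t_0=x_0=1$ we use the coordinates $t=t_1$, $x=x_1$, $y$, and we put $w=t-x$. A $(2,2)$-surface $R$ and its discriminant have equations
\[
f=Q_1t^2+2Q_2t+Q_3,\qquad \Delta=Q_2^2-Q_1Q_3,
\]
where $Q_i\in\CC[x,y]$ has degree at most $2$. For $R_3$ we have $f=w^2+ty^2$ and $4\Delta=y^2(y^2-4x)$. The class $-K_X-cR$ has bidegree $(a,b)=(2-2c,3-2c)$.

The only integral we need is
\begin{equation}\label{eq:sigma}
\sigma\coloneqq\frac1{ab^2}\int_0^a(a-k)(b-k)^2\,dk=\frac a2-c\theta,
\qquad\text{where}\quad\theta\coloneqq\frac{2(1-c)^2(5-3c)}{3c(3-2c)^2}.
\end{equation}
The function $\theta$ is strictly decreasing on $(0,1)$, because $\frac{1-c}{3-2c}$ and $\frac{5-3c}{c}$ are. Moreover $\theta(\frac12)=\frac7{24}$ and
\[
\frac13-\theta=\frac{10c^3-34c^2+35c-10}{3c(3-2c)^2}.
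\]
The cubic is negative for $c\le0$ and irreducible modulo $3$. Hence $c_1$ is its only root in $(0,1)$, it is irrational, and in our range of $c$
\begin{equation}\label{eq:theta}
\theta>\tfrac14,\qquad \theta>\tfrac13\iff c<c_1,\qquad\theta<\tfrac13\iff c>c_1.
\end{equation}

\subsection{GIT stability}
A \emph{monomial valuation} $u$ on $X$ is given, in suitable homogeneous coordinates on the two factors, by nonnegative rational weights $(u(t),u(x),u(y))$, not all zero. These valuations are the ones induced by one-parameter subgroups of $\SL_2\times\SL_3$. The limit of $R$ under such a subgroup is defined by the part $\ini_uf$ of lowest weight, and the Hilbert--Mumford weight is
\[
\mu(f,u)=u(t)+\tfrac23\bigl(u(x)+u(y)\bigr)-u(f).
\]
Thus $R$ is semistable if and only if $\mu(f,u)\ge0$ for all $u$. It is polystable if and only if, in addition, $\ini_uf$ is equivalent to $f$ whenever $\mu(f,u)=0$.

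We use the classical GIT of plane quartics \cite[Chapter 4, \S2]{MFK94}. An unstable quartic either has a point of multiplicity at least $3$, or is the union of a line and a cubic that meet only at one point, which is smooth on the cubic. A polystable quartic either is a double smooth conic or has only $A_1$, $A_2$ and $A_3$ singularities.

\subsection{K-stability}
Let $(V,D)$ be a projective pair with $-(K_V+D)$ ample. For a divisorial valuation $v$, let $\beta(v)=A_{V,D}(v)-S_{V,D}(v)$ be its log discrepancy minus its expected vanishing order.

\begin{theorem}\label{thm:quoted}\leavevmode
\begin{enumerate}
\item\label{q:val} $(V,D)$ is K-semistable, and in particular klt, if and only if $\beta(v)\ge0$ for all $v$. It is K-stable if and only if $\beta(v)>0$ for all $v$ \cite{Fuj19,Li17,BX19}.
\item\label{q:poly} Let $(V,D)$ be K-semistable. Up to scaling, the $v$ with $\beta(v)=0$ correspond to the nontrivial special test configurations with K-semistable central fiber. The pair is K-polystable if and only if all these central fibers are isomorphic to $(V,D)$, and then each such $v$ is induced by a one-parameter subgroup of $\Aut(V,D)$ \cite[Theorem 4.1]{BX19}, \cite{LWX21}.
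\item\label{q:equiv} If $(V,D)$ is klt, $G\subset\Aut(V,D)$ is reductive, and $\beta(v)>0$ for all $G$-invariant $v$, then $(V,D)$ is K-polystable \cite[Corollary 4.14]{Zhu21}.
\item\label{q:cover} The double cover of $V$ branched along a reduced divisor $R$ is K-semistable, or K-polystable, if and only if $(V,\frac12R)$ is \cite[Theorem 1.2]{LZ22}.
\item\label{q:moduli} K-semistability and K-stability are open in families. K-semistable pairs with fixed numerical data form an Artin stack of finite type. Its closed points are the K-polystable pairs, and it has a projective good moduli space \cite{BLX22,LXZ22,Xu25}.
\end{enumerate}
\end{theorem}

We compute $\beta$ on a fixed chart. If $v=\lambda\ord_E$ and $\omega$ is a nonzero rational form of top degree, put $A(v,\omega)=\lambda(1+\ord_E\omega)$. For the trivial valuation put $A(v,\omega)=0$. Suppose that $V$ contains $\bA^n$ as an open subset, with coordinates $z_1,\dots,z_n$, and that $D=cR$, where $R$ has equation $f$ on $\bA^n$. For divisible $m$, restriction to $\bA^n$ identifies $H^0(V,-m(K_V+D))$ with a space of polynomials $V_m$, of dimension $N_m$. Let $\omega=dz_1\wedge\dots\wedge dz_n$ and put
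\[
A(v)=A(v,\omega),\qquad
S(v)=\limsup_{m\to\infty}\ \max_{(s_i)}\ \frac1{mN_m}\sum_{i}v(s_i),
\]
where $(s_i)$ runs over the bases of $V_m$. The maximum is attained by any basis adapted to the filtration defined by $v$. For every divisorial $v$, whether or not its center meets $\bA^n$,
\begin{equation}\label{eq:beta}
\beta(v)=A(v)-c\,v(f)-S(v).
\end{equation}
Indeed, $L=-\divi\omega-c(R-\divi f)$ represents $-(K_V+D)$ and is supported off $\bA^n$. We have $A_{V,D}(v)=A(v)-cv(f)+v(L)$ by definition, and $S_{V,D}(v)=S(v)+v(L)$ by \cite{BJ20}.

We will often use that any two filtrations of a finite-dimensional vector space have a common adapted basis.

\subsection{Valuations and derivatives}
The restriction of a divisorial valuation to a subfield is divisorial or trivial \cite[Lemma 2.1]{Zhu20}. Let $K$ be a function field over $\CC$, and let $v$ be a divisorial or trivial valuation on $K(z)$. The number
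\[
\rho_z\coloneqq A(v,dz\wedge\omega_0)-A(v|_K,\omega_0)
\]
does not depend on the nonzero top-degree form $\omega_0$ of $K$. Write $\partial=\partial/\partial z$.

\begin{lemma}\label{lem:derivative}
For all $s\in K(z)$ we have $v(s)\le v(\partial s)+\rho_z$. In particular:
\begin{enumerate}
\item $v(z)\le\rho_z$. More generally, if $s\in K[z]$ has leading term $s_kz^k$, then $v(s)\le k\rho_z+v(s_k)$.
\item If $s\in K[z]$ has degree at most $2$ and discriminant $d$, then $v(s)\le\rho_z+\frac12v(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\omega_0=\bigwedge_id\log z_i$, with $z_i\in K$, so that $A(v|_K,\omega_0)=0$. If $v|_K$ is divisorial, take a uniformizer and lifts of a transcendence basis of the residue field. If it is trivial, take any transcendence basis. A product of logarithmic differentials has at most a simple pole along any divisor. So, when $\partial s\neq0$,
\[
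0\le A(v,d\log s\wedge\omega_0)=A\bigl(v,\tfrac{\partial s}{s}\,dz\wedge\omega_0\bigr)=v(\partial s)-v(s)+\rho_z.
\]
Part (1) follows from $\partial^ks=k!\,s_k$. For (2), write $d=(\partial s)^2-2s\,\partial^2s$. Both terms have value at least $2v(s)-2\rho_z$.
\end{proof}

For a valuation on $\CC(z_1,\dots,z_n)$, with the variables in this order, we define $\rho_{z_i}$ using the extension $\CC(z_1,\dots,z_{i-1})\subset\CC(z_1,\dots,z_i)$. Then $A(v)=\sum_i\rho_{z_i}$.

\begin{lemma}\label{lem:barycenter}
Suppose that $V_m$ is spanned by the monomials with exponents in $mP$, where $P$ is a polytope with barycenter $(p_1,\dots,p_n)$. Then $S(v)\le\sum_ip_i\rho_{z_i}$. If $v$ is monomial in the $z_i$, then $\rho_{z_i}=v(z_i)$ and equality holds.
\end{lemma}

\begin{proof}
Order monomials by their degree in $z_n$, then in $z_{n-1}$, and so on. If $s$ has leading monomial $\prod z_i^{k_i}$, then $v(s)\le\sum k_i\rho_{z_i}$ by repeated use of Lemma~\ref{lem:derivative}(1). Average this over a basis that is adapted to $v$ and has distinct leading monomials. For monomial $v$, use the monomial basis.
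\end{proof}

On $X$, with the variables ordered as $x,y,t$, the barycenter is $(\frac b3,\frac b3,\frac a2)=(1-\frac{2c}3,1-\frac{2c}3,1-c)$. So for $(X,cR)$ and a monomial valuation $u$,
\begin{equation}\label{eq:HM}
\beta(u)=c\,\mu(f,u).
\end{equation}

\subsection{K-stability of plane quartics}
Let $\Delta$ be a plane quartic and $v_0$ a divisorial valuation on $\PP^2$. Write $S_1(v_0)$ for the invariant $S$ computed with $V_m=H^0(\PP^2,\cO(m))$. For $0\le\gamma<\frac34$, the $\beta$-invariant of $(\PP^2,\gamma\Delta)$ is
\begin{equation}\label{eq:plane}
\begin{split}
\beta_\gamma(v_0)&=A(v_0)-\gamma\,v_0(\Delta)-(3-4\gamma)S_1(v_0)\\
&=\bigl(1-\tfrac43\gamma\bigr)\beta_0(v_0)+\tfrac43\gamma\,A_{\PP^2,\frac34\Delta}(v_0).
\end{split}
\end{equation}
For the trivial valuation we put $\beta_\gamma=0$. Since $\PP^2$ is K-polystable, $\beta_0(v_0)\ge0$, and equality holds only if $v_0$ is trivial or monomial in suitable linear coordinates. The second part of the next lemma is a case of \cite[Theorem 1.3]{ADL24}.

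\begin{lemma}\label{lem:quartic}\leavevmode
\begin{enumerate}
\item Suppose that $v_0$ is nontrivial and that $\Delta$ has at worst a node or an ordinary cusp near the generic point of its center. Then $\beta_\gamma(v_0)>0$ for $0<\gamma<\frac34$.
\item If $\Delta$ is GIT semistable, then $\beta_{1/3}(v_0)\ge0$ for all $v_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The log canonical thresholds of $A_1$, $A_2$, $A_3$ are $1$, $\frac56$, $\frac34$. So \eqref{eq:plane} gives (1), and gives (2) for reduced polystable $\Delta$. For a smooth conic $Q$, the pair $(\PP^2,\frac23Q)$ is K-semistable by \cite{LS14}. Thus (2) holds for all polystable $\Delta$, and by openness for all semistable $\Delta$.
\end{proof}

\section{GIT stability of \texorpdfstring{$(2,2)$}{(2,2)}-surfaces}\label{sec:GIT}

In this section we describe the GIT polystable surfaces that are not covered by Lemma~\ref{lem:quartic}(2).

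\begin{proposition}\label{prop:GIT}
If $R$ is GIT polystable, then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{case:ss} $\Delta$ is a GIT semistable quartic.
\item\label{case:R3} $R$ is equivalent to $R_3$.
\item\label{case:flex} In suitable coordinates, $f=w^2+yh$ with $h\in(w,y,x^3)$, and $\Delta=yg$. Here $g$ is an irreducible cubic that is smooth at the origin, and $g(x,0)$ is a nonzero multiple of $x^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $\Delta$ is zero or unstable. Weights are listed in the order $(t,x,y)$.

\smallskip\noindent\underline{Case 1: $\Delta\in(x,y)^3$.}
The quadratic $f(t,0,0)$ has zero discriminant, so we may assume that it is $0$ or $t^2$.

If it is $0$, then the part of $f$ that is linear in $x,y$ also has zero discriminant. A linear space of binary quadratic forms consisting of squares has dimension at most one. So we may assume that this part is divisible by $t^2$. For $u=(1,2,2)$ we get $\mu(f,u)\le\frac{11}3-4<0$, a contradiction.

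If it is $t^2$, let $\ell$ be the linear part of $Q_2$. The condition $\Delta\in(x,y)^3$ forces $Q_3=\ell^2$, so
\[
f=(t+\ell)^2+2t(Q_2-\ell)+t^2(Q_1-1).
\]
We may assume that $\ell=-\lambda x$ with $\lambda\in\CC$. For $u=(2,2,1)$ we get $\mu(f,u)=0$, so $f$ is equivalent to $\ini_uf=(t-\lambda x)^2+\lambda'ty^2$ for some $\lambda'\in\CC$. If $\lambda\lambda'=0$, this form omits a coordinate of $\PP^2$ and is unstable. Otherwise we are in case~\ref{case:R3}.

\smallskip\noindent\underline{Case 2: $\Delta=yg$, with $g$ smooth at the origin and $g(x,0)\in\CC^*x^3$.}
Every component of the cubic meets the line $y=0$ at the origin, so $g$ is irreducible. The restriction $f(t,x,0)$ has zero discriminant, and it is nonzero because $y^2\nmid\Delta$. So it is divisible by the square of an irreducible form of bidegree $(1,0)$ or $(1,1)$. After changing the coordinate on $\PP^1$ and scaling, it is $p(x)t^2$ or $w^2$.

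If it is $p(x)t^2$, then $y\mid Q_2$ and $Q_3=y\ell$ with $\deg\ell\le1$, and $g(x,0)=-p(x)\ell(x,0)$. Hence $p\in\CC x^2$ and $\ell\in(x,y)$. For $u=(1,1,3)$ we get $\mu(f,u)\le\frac{11}3-4<0$, a contradiction.

So $f=w^2+yh$. Evaluating $4\Delta=(\partial_tf)^2-2f\partial_t^2f$ at $t=x$ modulo $y^2$ gives $h(x,x,0)=-g(x,0)$. Thus $h\in(w,y,x^3)$, and we are in case~\ref{case:flex}.
\end{proof}

\section{K-stability of \texorpdfstring{$(2,2)$}{(2,2)}-surfaces}\label{sec:product}

In this section we prove Theorem~\ref{thm:product}. Throughout, $v$ is a divisorial valuation on $X$, its restriction to $\CC(x,y)$ is $v_0$, and $\beta$ refers to $(X,cR)$. We order the variables as $x,y,t$ and write $\rho=\rho_t$. Thus $A(v_0)=\rho_x+\rho_y$ and $A(v)=A(v_0)+\rho$. By Lemma~\ref{lem:derivative}(2),
\begin{equation}\label{eq:disc}
v(f)\le\rho+\tfrac12v(\Delta).
\end{equation}

\subsection{The discriminant inequality}

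\begin{proposition}\label{prop:disc}
If $\Delta\neq0$, then $\beta(v)\ge\beta_{c/2}(v_0)$. If moreover $\beta_{1/3}(v_0)\ge0$, then $\beta(v)\ge0$, and $\beta(v)=0$ only if $v$ is a monomial valuation.
\end{proposition}

\begin{proof}
Choose a basis of $V_m$ adapted to $v$ and to the degree in $t$. For each $0\le k\le ma$, the leading coefficients of its members of degree $k$ form a basis of $H^0(\PP^2,\cO(mb))$. So Lemma~\ref{lem:derivative}(1) gives
\begin{equation}\label{eq:Sbound}
S(v)\le\tfrac a2\rho+bS_1(v_0).
\end{equation}
Substitute \eqref{eq:disc} and \eqref{eq:Sbound} into \eqref{eq:beta}. The terms in $\rho$ cancel, since $c+\frac a2=1$, and we obtain
\[
\beta(v)\ge A(v_0)-\tfrac c2v(\Delta)-(3-2c)S_1(v_0)=\beta_{c/2}(v_0).
\]
Now assume that $\beta_{1/3}(v_0)\ge0$. Since $\beta_\gamma(v_0)$ is affine in $\gamma$ and $0<\frac c2<\frac13$, we get $\beta(v)\ge0$.

Suppose that $\beta(v)=0$. Then $\beta_0(v_0)=0$, and \eqref{eq:Sbound} is an equality in every system of coordinates. Choose coordinates in which $v_0$ is trivial or monomial and $v|_{\CC(t)}=r\ord_{t=0}$ with $r\ge0$. Let $u$ be the monomial or trivial valuation that agrees with $v$ on $t,x,y$. By Lemma~\ref{lem:barycenter}, equality in \eqref{eq:Sbound} reads
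\begin{equation}\label{eq:equality}
S(v)=S(u)+\tfrac a2(\rho-r).
\end{equation}

Assume for contradiction that $v\neq u$. We have $v\ge u$ on $\CC[t,x,y]$. The $u$-homogeneous polynomials $h$ with $v(h)>u(h)$ span a nonzero prime ideal, namely the kernel of the map between the associated graded rings. This ideal meets $\CC[x,y]$ and $\CC[t]$ trivially. So it is generated by one irreducible $u$-homogeneous polynomial $\phi$ (a key polynomial in the sense of \cite{Mac36}), of bidegree at least $(1,1)$. The volume formula for $S$ therefore gives $S(\ord_\phi)\le\sigma<\frac a2$.

Let $s$ be a nonzero polynomial and $n=\ord_\phi(\ini_us)$. Then $\phi$ does not divide $\partial_t^n\ini_us$, so $v(\partial_t^ns)=u(s)-nr$. By Lemma~\ref{lem:derivative},
\[
v(s)\le u(s)+(\rho-r)\ord_\phi(\ini_us).
\]
Taking $s=\phi$ shows that $\rho>r$. Now average over a basis of $V_m$ adapted to $v$ and $u$. Its initial forms are again a basis of $V_m$, so $S(v)\le S(u)+(\rho-r)S(\ord_\phi)$. This contradicts \eqref{eq:equality}.
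\end{proof}

\subsection{A refinement along a \texorpdfstring{$(1,1)$}{(1,1)}-surface}
For cases \ref{case:R3} and \ref{case:flex} of Proposition~\ref{prop:GIT} we expand in powers of $w=t-x$. Write $0\neq s\in V_m$ as $\sum s_kw^k$ with $s_k\in\CC[x,y]$. Let $k$ be the \emph{smallest} index with $s_k\neq0$, and let $x^iy^j$ be the leading monomial of $s_k$ in the order of Lemma~\ref{lem:barycenter}. We call $(i,j,k)$ the \emph{exponent} of $s$. Exponents define a complete flag in $V_m$.

\begin{lemma}\label{lem:polytope}
The exponents of the elements of $V_m$ are the lattice points of $m\Pi$, where
\[
\Pi=\{(i,j,k)\in\mathbb R_{\ge0}^3\mid k\le a,\ j+k\le b,\ i+j+2k\le a+b\}.
\]
The barycenter of $\Pi$ is $(\frac b3+c\theta,\ \frac b3,\ \frac a2-c\theta)$.
\end{lemma}

\begin{proof}
The elements of $V_m$ divisible by $w^k$ are spanned by the polynomials $w^ky^jt^{i'}x^{i''}$ with $i'\le ma-k$ and $i''+j\le mb-k$. The coefficient $s_k$ of such a polynomial is $x^{i'+i''}y^j$. This proves the first claim, and shows that the part of $\Pi$ above height $k$ has volume $\frac12(a-k)(b-k)^2$. So the average of $k$ is $\sigma=\frac a2-c\theta$.

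Choosing one of these polynomials for each exponent gives a basis of $V_m$. Its members are homogeneous of degree $j$ in $y$ and of degree $i+k$ in $t,x$. Comparing with the monomial basis, we see that $j$ and $i+k$ have averages $\frac b3$ and $\frac a2+\frac b3$.
\end{proof}

\begin{proposition}\label{prop:refined}
For $0\le\theta'\le\theta$,
\[
\frac{\beta(v)}c\ge\frac23A(v_0)+\theta'\bigl(v(w)-\rho_x\bigr)-\bigl(v(f)-\rho\bigr).
\]
\end{proposition}

\begin{proof}
The case $\theta'=0$ is Lemma~\ref{lem:barycenter}, so it suffices to treat $\theta'=\theta$. Let $r=v(w)$; then $r\le\rho$ by Lemma~\ref{lem:derivative}. Define a valuation $v'$ by $v'(\sum s_kw^k)=\min_k(v(s_k)+kr)$.

Given $s$, let $n$ be the largest index at which this minimum is attained. In the expansion of $\partial_t^ns$, the constant term $n!\,s_n$ has smaller value than all other terms. So $v(s)\le v(s_n)+n\rho$, and hence
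\[
v(s)\le v'(s)+n(\rho-r)\le v'(s)+(\rho-r)\deg_ts.
\]
Averaging over a basis adapted to $v$ and $\deg_t$ gives $S(v)\le S(v')+\frac a2(\rho-r)$.

If $s$ has exponent $(i,j,k)$, then $v'(s)\le v(s_k)+kr\le i\rho_x+j\rho_y+kr$. Averaging over a basis that is adapted to $v'$ and has distinct exponents gives
\[
S(v')\le\bigl(\tfrac b3+c\theta\bigr)\rho_x+\tfrac b3\rho_y+\bigl(\tfrac a2-c\theta\bigr)r.
\]
Therefore $S(v)\le\frac b3A(v_0)+\frac a2\rho-c\theta(r-\rho_x)$, and the claim follows from \eqref{eq:beta}.
\end{proof}

\subsection{Surfaces with unstable discriminant}

\begin{lemma}\label{lem:flex}
In case \ref{case:flex} of Proposition~\ref{prop:GIT}, we have $\beta(v)\ge0$, with equality only if $v$ is monomial.
\end{lemma}

\begin{proof}
Away from the origin, $\Delta$ has at worst a node or an ordinary cusp. By Lemma~\ref{lem:quartic}(1) and Proposition~\ref{prop:disc}, we may assume that the center of $v_0$ is the origin. We show that then $\beta(v)>0$.

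If the center of $v$ is not contained in $R$, change the coordinate $t$ so that $v(t)\ge0$. Then $v(f)=0$ and $\rho\ge0$, and Proposition~\ref{prop:refined} with $\theta'=0$ gives $\beta(v)>0$.

Otherwise the center of $v$ is the origin of $\bA^3$, since $f(t,0,0)=t^2$. Let $r=v(w)$, and let $\nu\le\nu'$ be the numbers $v(y)$ and $v(g)$ in increasing order. Both $(x,y)$ and $(x,g)$ are local coordinates on $\PP^2$, and the ideals $(y,g)$ and $(y,x^3)$ are equal. Hence
\[
\rho_x=v(x),\qquad A(v_0)\ge v(x)+\nu',\qquad 0<\nu=\min\{v(y),3v(x)\}.
\]
By \eqref{eq:theta} we may take $\theta'=\frac14$ in Proposition~\ref{prop:refined}, which gives
\[
\frac{\beta(v)}c\ge\frac5{36}\nu+\frac23\nu'+\frac14r-\bigl(v(f)-\rho\bigr).
\]
If $r\ge\nu$, use $v(f)-\rho\le\frac12(\nu+\nu')$ from \eqref{eq:disc}. If $r<\nu$, then $v(yh)>2r$, so $v(f)=2r$ and $v(f)-\rho\le r$. In both cases the right side is at least $\nu/18>0$.
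\end{proof}

Let $G=\Gm\rtimes\ZZ/2$ act on the homogeneous coordinates as follows: $\lambda\in\Gm$ multiplies $t_0,x_0$ by $\lambda$ and $t_1,x_1$ by $\lambda^{-1}$, the involution exchanges the indices $0$ and $1$, and $y$ is fixed. This action preserves $R_3$. A $G$-invariant valuation is trivial on $\CC(t)$ and on $\CC(x)$, because $G$ has no fixed point on $\PP^1$.

\begin{lemma}\label{lem:R3}
The pair $(X,cR_3)$ is K-polystable for $c<c_1$ and K-unstable for $c>c_1$.
\end{lemma}

\begin{proof}
Let $c<c_1$. The map $R_3\to\PP^2$ is finite, so $R_3$ has multiplicity at most $2$ everywhere and the pair is klt. By Theorem~\ref{thm:quoted}\eqref{q:equiv}, it suffices to show that $\beta(v)>0$ for $G$-invariant $v$.

If $v_0$ is trivial, then $v$ is not monomial, since it is also trivial on $\CC(t)$. So $\beta(v)>0$ by Proposition~\ref{prop:disc}. If $v_0$ is nontrivial and its center is not contained in the line $y=0$, then $\beta(v)\ge\beta_{c/2}(v_0)>0$ by Lemma~\ref{lem:quartic}(1).

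In the remaining case $v_0=\nu\ord_y$ with $\nu>0$, by invariance. Then $\rho_x=0$, $A(v_0)=\nu$, $v(\Delta)=2\nu$, and $r=v(w)\ge0$. We have $v(f)-\rho\le\min\{r,\nu\}$: this follows from \eqref{eq:disc} if $r\ge\nu$, and from $v(w^2+ty^2)=2r$ if $r<\nu$. Since $\theta>\frac13$, Proposition~\ref{prop:refined} gives
\[
\beta(v)/c\ge\tfrac23\nu+\theta r-\min\{r,\nu\}>0.
\]

Now let $c>c_1$, and let $v$ be the order of vanishing along the curve $w=y=0$. Then $A(v)=v(f)=2$. The basis in the proof of Lemma~\ref{lem:polytope} gives $S(v)\ge\frac b3+\frac a2-c\theta$. So $\beta(v)\le c(\theta-\frac13)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The test configuration of a monomial valuation $u$ has central fiber $(X,c(\ini_uf=0))$. So, by \eqref{eq:HM} and Theorem~\ref{thm:quoted}\eqref{q:poly}, K-polystability of $(X,cR)$ implies GIT polystability of $R$. With Lemma~\ref{lem:R3}, this proves (2).

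Conversely, let $R$ be GIT polystable and not equivalent to $R_3$. In case~\ref{case:ss} of Proposition~\ref{prop:GIT}, apply Lemma~\ref{lem:quartic}(2) and Proposition~\ref{prop:disc}. In case~\ref{case:flex}, apply Lemma~\ref{lem:flex}. Either way $\beta\ge0$, and every $v$ with $\beta(v)=0$ is monomial. Such a $v$ has $\mu(f,v)=0$, so $\ini_vf$ is equivalent to $f$. Hence $(X,cR)$ is K-polystable by Theorem~\ref{thm:quoted}\eqref{q:poly}.
\end{proof}

\section{K-stability of surfaces in \texorpdfstring{$\Xn$}{Xn}}\label{sec:Xn}

\subsection{The threefold \texorpdfstring{$\Xn$}{Xn}}
Let $\bfP$ be the $\PP^2$-bundle over $\PP^2_{[x_0:x_1:y]}$ with fiber coordinates $t_0,t_1,w$, where
\[
\deg t_0=\deg t_1=(1,0),\qquad\deg w=(1,1),\qquad\deg x_0=\deg x_1=\deg y=(0,1).
\]
The classes $(0,1)$ and $(1,1)$ are globally generated, so $(i,j)$ is ample for $0<i<j$. The hypersurface $w=t_1x_0-t_0x_1$ in $\bfP$ is $\PP^1\times\PP^2$. It degenerates to
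\[
\Xn\coloneqq(t_1x_0-t_0x_1=0)\subset\bfP.
\]
This threefold is smooth except for a node at $t_0=t_1=x_0=x_1=0$, and $-K_{\Xn}=\cO(2,3)$ by adjunction. The projection $\Xn\to\PP^2$ is a $\PP^1$-bundle away from $o=[0:0:1]$, and its fiber over $o$ is a plane.

Consider a member of $|\cO_{\Xn}(2,2)|$ whose equation involves $w^2$. It misses the node. After completing the square, its equation on the chart $t_0=x_0=1$, which is $\bA^3_{x,y,w}$, is
\[
f=w^2-q(1,x,y),\qquad q=q_2y^2+q_3y+q_4,
\]
where $q_i$ is a form of degree $i$ in $x_0,x_1$. Every such quartic $q$ occurs, and we denote the surface by $R_q$. Away from $o$, the projection $R_q\to\PP^2$ is the double cover branched along $q=0$. The class $-K_{\Xn}-cR_q=(a,b)$ is ample. Restricting monomials from $\bfP$ shows that, for large divisible $m$, the space $V_m$ is spanned by the $x^iy^jw^k$ with $(i,j,k)\in m\Pi$.

\subsection{GIT of pointed nodal quartics}
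If the quartic $q$ has a node at $o$, then a linear change of coordinates fixing $o$ brings it to the form
\[
q=x_0x_1y^2+q_3y+q_4,\qquad q_3\in\langle x_0^3,x_1^3\rangle.
\]
Projective equivalences between such forms that fix $o$ are generated by diagonal matrices and the exchange of $x_0$ and $x_1$. Rescaling $y$, and then $q$, acts on $(q_3,q_4)$ with weights $(1,2)$. What remains is the action of $G$.

\begin{definition}\label{def:nodal}
The \emph{GIT moduli space of pointed nodal plane quartics} is the five-dimensional projective variety $\Mn=\PP(1^2,2^5)/\!\!/G$, with the linearization given by the action of $G$ on the coefficients of $(q_3,q_4)$.
\end{definition}

\begin{remark}\label{rem:swap}
In \cite[Section 8.3]{DJKQ24} the quotient is written with $\Gm$ in place of $G$, which amounts to labeling the branches of the node. Let $e_i$ be the coefficient of $q_4$ of $\Gm$-weight $i$. The involution exchanges the invariants $e_4e_{-2}^2$ and $e_{-4}e_2^2$, so it acts nontrivially on the $\Gm$-quotient. It does not change the isomorphism class of $(\Xn,R_q)$. So the natural map from the $\Gm$-quotient to $\En$ has degree two, and the involution must be included in Theorem~\ref{thm:main}(3).
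\end{remark}

The form $q$ is semistable if and only if $(q_3,q_4)$ has a nonzero coefficient of $\Gm$-weight $\ge0$ and one of weight $\le0$. It is stable if and only if this holds with strict inequalities. Comparing coefficients, we can say this in terms of the binary sextic
\[
d=q_3^2-4x_0x_1q_4.
\]
Namely, $q$ is semistable if and only if $d$ has multiplicity at most $3$ at both $x_0=0$ and $x_1=0$, and it is stable if and only if both multiplicities are at most $2$. The only polystable point that is not stable is the $G$-invariant quartic $x_0x_1(y^2+x_0x_1)$. A semistable $q$ is reduced, because $d\neq0$ and $q_2=x_0x_1$ is reduced.

\subsection{Taking the discriminant twice}

\begin{proof}[Proof of Theorem~\ref{thm:nodal}]
Let $q$ be semistable and let $v$ be a divisorial valuation on $\Xn$. After exchanging the indices $0$ and $1$ if necessary, $v(x)\ge0$. Order the variables as $x,y,w$. Lemmas~\ref{lem:barycenter} and~\ref{lem:polytope} give
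\[
\beta(v)/c\ge\bigl(\tfrac23-\theta\bigr)\rho_x+\tfrac23\rho_y+(1+\theta)\rho_w-v(f).
\]
Applying Lemma~\ref{lem:derivative} to $f=w^2-q$ and to $q=xy^2+q_3y+q_4$, we get
\begin{equation}\label{eq:four}
\begin{aligned}
v(f)&\le2\rho_w,&\qquad v(f)&\le\rho_w+\tfrac12v(q),\\
v(q)&\le2\rho_y+v(x),&\qquad v(q)&\le\rho_y+\tfrac12v(d).
\end{aligned}
\end{equation}
So $v(f)$ is at most each of the three numbers
\begin{equation}\label{eq:three}
2\rho_w,\qquad\rho_w+\rho_y+\tfrac12v(x),\qquad\rho_w+\tfrac12\rho_y+\tfrac14v(d).
\end{equation}
Average them with the weights $\theta$, $\frac13+\theta$, $\frac23-2\theta$, which are positive because $c>c_1$. Then $\rho_y$ and $\rho_w$ cancel, and we obtain
\begin{equation}\label{eq:line}
6\beta(v)/c\ge(4-6\theta)\rho_x-(1+3\theta)v(x)-(1-3\theta)v(d).
\end{equation}
The right side depends only on the restriction of $v$ to $\CC(x)$. If this restriction is nontrivial, it is $\rho_x\ord_p$ for some $p\in\bA^1$, with $\rho_x>0$.

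\smallskip\noindent\underline{Case $p\neq0$.} Here $v(x)=0$ and $v(d)\le6\rho_x$. The right side of \eqref{eq:line} is at least $(12\theta-2)\rho_x$, which is positive by \eqref{eq:theta}.

\smallskip\noindent\underline{Case $p=0$.} The right side of \eqref{eq:line} is $(1-3\theta)(3-\ord_0d)\rho_x$. This is nonnegative, and it is positive if $q$ is stable.

\smallskip\noindent\underline{Case $v|_{\CC(x)}$ trivial.} Here \eqref{eq:line} gives $\beta(v)\ge0$. If $\beta(v)=0$, then the three numbers in \eqref{eq:three} all equal $v(f)$. This forces $\rho_y=\rho_w=v(f)=0$, and then $v(q)=0$ by \eqref{eq:four}. As $q$ and $f$ are quadratic in $y$ and $w$, it follows that $v(y)\ge0$ and $v(w)\ge0$. So $v$ is centered on $\bA^3$ and has log discrepancy $\rho_x+\rho_y+\rho_w=0$ there, which is impossible. Hence $\beta(v)>0$.

\smallskip
This proves the semistable and stable cases. If $q=x_0x_1(y^2+x_0x_1)$, then $G$ acts on $(\Xn,R_q)$, fixing $w$. Every $G$-invariant $v$ falls under the last case, so the pair is K-polystable by Theorem~\ref{thm:quoted}\eqref{q:equiv}.
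\end{proof}

\section{Proof of the main theorem}\label{sec:proofs}

\subsection{Deformations and double covers}
Let $B$ be the space of pairs $(X',R')$ of the following form. The threefold $X'\subset\bfP$ is a hypersurface $\eta w=\psi$, where $\eta\in\CC$ and $\psi$ is a bilinear form of rank $2$ in $(t_0,t_1)$ and $(x_0,x_1,y)$. Thus $X'\cong X$ if $\eta\neq0$, and $X'\cong\Xn$ if $\eta=0$. The surface $R'$ is a member of $|\cO_{X'}(2,2)|$. When $\eta=0$, we require that $R'=R_q$, after a change of coordinates, for a semistable pointed nodal quartic $q$. This is an open condition. Let $B_0\subset B$ be the locus $\eta=0$.

\begin{lemma}\label{lem:versal}
$B$ is smooth and irreducible, and $B_0$ is a smooth divisor in it. The family of pairs over $B$ is versal at every point.
\end{lemma}

\begin{proof}
On $X'$, the class $(i,j)$ is nef and big for $0<i\le j$. By Kawamata--Viehweg vanishing, the line bundles of degrees $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, $(2,2)$ have no higher cohomology on $X'$. So $B$ is open in a projective bundle over an open subset of $|\cO_{\bfP}(1,1)|$, which gives the first claim.

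The Euler sequence of the toric variety $\bfP$ now gives $H^1(X',T_{\bfP}|_{X'})=0$. Hence the embedding in $\bfP$ extends along every infinitesimal deformation of $X'$. Since $R'$ lies in the smooth locus of $X'$, its deformations in the sense of K-moduli are relative Cartier divisors \cite[Chapter 7]{Kol23}. They remain of class $(2,2)$ because $H^1(X',\cO_{X'})=0$.
\end{proof}

\begin{lemma}\label{lem:recover}
Let $(X',R')\in B$ with $(X',\frac12R')$ klt, and let $Y$ be the double cover of $X'$ branched along $R'$. The isomorphism class of $Y$ determines that of $(X',R')$. If $(X',R')\cong(\Xn,R_q)$, it also determines the pointed quartic $q$ up to projective equivalence.
\end{lemma}

\begin{proof}
The klt Fano threefold $Y$ deforms, over $B$, to a member $Y_1$ of family 2.18, which has Picard number $2$. Since $H^1(\cO_Y)=H^2(\cO_Y)=0$, each line bundle $M$ on $Y$ extends uniquely over a small analytic neighborhood in the base. If the extension is numerically trivial on $Y_1$, then $M\cdot K_Y^2=M^2\cdot K_Y=0$, and $M\equiv0$ by the Hodge index theorem. So $Y$ has Picard number at most $2$.

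It follows that the nef cone of $Y$ is spanned by the pullbacks of two classes that are nef but not ample. If $X'\cong X$, these are $(0,1)$ and $(1,0)$. If $X'\cong\Xn$, they are $(0,1)$ and $(1,1)$; the latter is trivial on the plane $t_0=t_1=0$. The associated contractions have images of dimensions $2$ and $1$ in the first case, and $2$ and $3$ in the second. So $Y$ determines which case occurs, and it determines the morphism $Y\to\PP^2$.

In the first case $Y$ also determines $Y\to\PP^1$, hence the double cover $Y\to\PP^1\times\PP^2$ and its branch divisor. In the second case, $o$ is the only point of $\PP^2$ with a two-dimensional fiber, and the reduced quartic $q=0$ is the locus where the fiber is not a smooth curve.
\end{proof}

\subsection{The moduli spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B_c\subset B$ be the open set where $(X',cR')$ is K-semistable. By Lemma~\ref{lem:versal}, it maps smoothly onto a smooth irreducible open substack $\mathcal U_c$ of the K-moduli stack. The reduced closure $\SK{c}$ of $\mathcal U_c$ has good moduli space $\MK{c}$.

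Let $Z\subset\MK{c}$ be the image of $\SK{c}\setminus\mathcal U_c$. It is closed, and it consists of the points whose K-polystable representative does not occur in $B$. The preimage of $\MK{c}\setminus Z$ lies in $\mathcal U_c$, so $\MK{c}\setminus Z$ is normal \cite[Theorem 4.16]{Alp13}.

\smallskip\noindent\underline{Step 1: $c<c_1$.}
By Theorem~\ref{thm:product} and openness, every GIT semistable $R$ gives a K-semistable pair. We obtain a morphism $\MG\to\MK{c}$, which is injective because it preserves polystability. It is dominant, since the surfaces in $B_c\setminus B_0$ are GIT semistable by \eqref{eq:HM}. As $\MG$ is proper, it is surjective. So $Z=\emptyset$, and the morphism is an isomorphism by Zariski's main theorem.

\smallskip\noindent\underline{Step 2: the wall-crossing morphism.}
Let $c>c_1$ and $U=\MG\setminus\{[R_3]\}$. The divisor $B_0$ contains K-stable pairs by Theorem~\ref{thm:nodal}. So the general member of $B$ is K-stable, the general $(2,2)$-surface is GIT stable, and $\dim U=17-11=6$.

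Theorems~\ref{thm:product} and~\ref{thm:nodal} give morphisms $U\to\MK{c}$ and $\Mn\to\MK{c}$ that preserve polystability. Both are injective, the second by Lemma~\ref{lem:recover}. Let $\En$ be the image of the second; it is closed. By the same two theorems, the two images account for all K-polystable pairs in $B_c$. Thus, as a set,
\[
\MK{c}=U\sqcup\En\sqcup Z.
\]
The morphism from $U$ to the normal variety $\MK{c}\setminus Z$ is injective and dominant, so it is an open immersion.

Let $\Gamma\subset\MK{c}\times\MG$ be the closure of the diagonal copy of $U$. Over $U$, in either factor, $\Gamma$ equals this copy. Since $\Gamma\to\MK{c}$ is surjective, the fiber of $\Gamma\to\MG$ over $[R_3]$ is $\En\sqcup Z$. This fiber is connected, because $\MG$ is normal. Both $\En$ and $Z$ are closed and $\En\neq\emptyset$, so $Z=\emptyset$.

Hence $\SK{c}=\mathcal U_c$ and $\MK{c}$ is normal. The bijection $\Gamma\to\MK{c}$ is therefore an isomorphism. We obtain a morphism $\MK{c}\to\MG$ that is the identity on $U$ and contracts $\En$ to $[R_3]$.

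\smallskip\noindent\underline{Step 3: the exceptional divisor.}
The pairs on $\Xn$ form a closed substack of $\SK{c}$. With its reduced structure it is smooth, since its preimage in $B_c$ is $B_0$. Its good moduli space is $\En$ \cite[Lemma 4.14]{Alp13}, which is therefore normal. So the bijection $\Mn\to\En$ is an isomorphism, and $\En$ is a divisor because it has dimension $5$. This proves (3).

\smallskip\noindent\underline{Step 4: the two chambers.}
For $c>c_1$, the K-polystable members of $B$ do not depend on $c$. Since $\SK{c}=\mathcal U_c$, a member of $B$ is K-semistable if and only if the closure of its isomorphism class contains one of them. So $B_c$, and with it $\SK{c}$ and $\MK{c}$, is independent of $c\in(c_1,\frac12]$.

The morphism in Step 2 is a birational morphism of projective varieties that contracts curves. So $\MK{1/2}$ has larger Picard number than $\MG$, and the two are not isomorphic. This proves (1) and the first claim of (2).

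\smallskip\noindent\underline{Step 5: double covers.}
Choose equations for $R'$ locally on $B_{1/2}$ and take double covers. By Theorem~\ref{thm:quoted}\eqref{q:cover}, we get families of K-semistable Fano threefolds whose general member lies in family 2.18. They define a morphism $B_{1/2}\to\MF$ that is constant on isomorphism classes. It descends to the smooth stack $\SK{1/2}$, and then to a morphism $\MK{1/2}\to\MF$. This morphism is proper and dominant, hence surjective. It sends a K-polystable pair to its double cover, which is K-polystable, so it is injective by Lemma~\ref{lem:recover}. This completes the proof of (2).
\end{proof}

\end{document}
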